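\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Construction}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Isospectral manifolds with non-isospectral boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

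\begin{abstract}
Girouard, Parnovski, Polterovich and Sher asked whether the Steklov spectrum of a compact
Riemannian manifold determines the Laplace spectrum of its boundary, as it does for surfaces.
We show that it does not, even if the boundary is connected and one is also given the Dirichlet
spectrum, the Neumann spectrum, all Robin spectra and the Steklov spectra at all frequencies.
There are smooth counterexamples on the ball of each dimension $n \ge 4$, and explicit real
analytic ones on the product of a torus and a disc. For $n \ge 5$, the boundaries can be
distinguished by a heat invariant.
\end{abstract}

\maketitle

\section{Introduction}

How much of the boundary of a manifold can one hear? Let $(M,g)$ be a compact Riemannian
$n$-manifold with smooth boundary, Laplacian $\Delta \ge 0$ and outward unit normal $\nu$.
The usual spectra attached to $M$ come from the equation $\Delta u = \alpha u$:

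\begin{enumerate}
\item[(S1)] The Dirichlet spectrum consists of the $\alpha$ for which there is a nonzero solution
vanishing on $\partial M$.

\item[(S2)] The Neumann spectrum is defined in the same way, using $\partial_\nu u = 0$.

\item[(S3)] For each $\sigma \in \R$, there is a Robin spectrum, defined using
$\partial_\nu u = \sigma u$.

\item[(S4)] For each real $\alpha$ outside the Dirichlet spectrum, the Steklov spectrum at frequency
$\alpha$ consists of the $\sigma$ for which there is a nonzero solution with
$\partial_\nu u = \sigma u$.
\end{enumerate}

All of these are counted with multiplicity, and ``the Steklov spectrum'' refers to $\alpha = 0$.
Let us call two metrics {\em fully isospectral} if they share all of the spectra (S1)--(S4), for all
values of the parameters.

The closed manifold $\partial M$ has a Laplace spectrum of its own, and there are good reasons to
think it might be determined by the Steklov spectrum alone. The Steklov eigenvalues stay
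within a bounded distance of the square roots of the eigenvalues of $\partial M$ \cite{CGH}.
Moreover, Girouard, Parnovski, Polterovich and Sher \cite{GPPS} proved that Steklov isospectral
surfaces have isospectral boundaries. They asked if there are Steklov isospectral manifolds
of higher dimension whose boundaries are not isospectral. The question reappears in the surveys
\cite[Open Problem 7]{GP} and \cite[Open Question 9.1]{CGGS}. The standard constructions
of Steklov isospectral manifolds, developed by Gordon, Herbrich and Webb \cite{GHW},
do not settle it, since they make the boundaries isospectral too.

Here we show such manifolds exist, and that even (S1)--(S4) together do not determine the spectrum
of the boundary. Precisely, {\em every compact connected manifold of dimension $n \ge 4$ with nonempty
boundary and an effective action of a $2$-torus carries two fully isospectral metrics whose boundaries
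are not isospectral} (Theorem \ref{thm:main}). This includes the ball $B^n$. When $n \ge 5$, the
boundaries can be taken to have different heat invariants. On $T^{n-2} \times D^2$, we give explicit real
analytic examples arbitrarily close to a flat metric (Theorem \ref{thm:analytic} and
Corollary \ref{cor:analytic}). We do not treat dimension 3.

The idea is as follows. We deform a torus-invariant metric in two ways, using a pair of
vector fields, so that only neighboring Fourier modes interact. If the vector fields are
divergence free, the two interactions differ only by phases, and a Fourier multiplier removes these.
However, a divergence free vector field which is tangent to the boundary need not
restrict to a divergence free vector field on the boundary. Thus the argument applies to $M$ and breaks down
on $\partial M$.

\medskip
The paper is arranged as follows.

In Section \ref{sec:spectra}, we give a criterion for two metrics to be fully isospectral, review what
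is known to be audible about the boundary, and collect the tools we use to compare boundary spectra.

In Section \ref{sec:constructions}, we go over the earlier constructions and then present ours
(Construction \ref{con}). In general it produces isospectral Schr\"odinger operators
(Theorem \ref{thm:multiplier}), with a potential which vanishes in the divergence free case.

In Section \ref{sec:calc}, we show that the boundary Laplacians need not be isospectral, first by computing
an eigenvalue gap and then by computing a heat invariant. This gives the real analytic examples.
In Section \ref{sec:general}, we transfer both calculations to arbitrary manifolds with a $2$-torus action.

\section{The Steklov and Robin spectra} \label{sec:spectra}

Functions will be complex valued, and eigenvalues are listed in increasing order, with multiplicity,
starting from index $0$. The energy form of a metric $g$ is
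\[ \E_g(u,v) = \int_M g^{-1}(du, d\bar v) \, d\mathrm{vol}_g, \qquad u, v \in H^1(M). \]
Each of (S1)--(S4) can be expressed in terms of $\E_g$ and the inner products of $L^2(M)$ and
$L^2(\partial M)$. This gives the following criterion, which is also how the torus action method is
handled in \cite{GHW}.

\begin{lem} \label{lem:criterion}
Suppose $g$ and $g'$ induce the same measure on $M$ and the same measure on $\partial M$.
Let $U$ be a linear bijection of $H^1(M)$ which preserves the inner products of $L^2(M)$ and
$L^2(\partial M)$ and satisfies $\E_{g'}(Uu,Uv) = \E_g(u,v)$. Then $g$ and $g'$ are fully isospectral.
\end{lem}

\begin{proof}
By Green's formula and elliptic regularity, $u \in H^1(M)$ solves $\Delta u = \alpha u$,
$\partial_\nu u = \sigma u$ for the metric $g$ if and only if
\[ \E_g(u,v) = \alpha \int_M u \bar v + \sigma \int_{\partial M} u \bar v
\qquad \text{for all } v \in H^1(M). \]
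So for each $(\alpha,\sigma)$, the map $U$ is an isomorphism between the solution spaces for $g$ and $g'$.
This takes care of (S2)--(S4). Since $U$ preserves the norm of $L^2(\partial M)$, it maps $H^1_0(M)$ onto
itself, and the same argument on $H^1_0(M)$ gives (S1).
\end{proof}

\subsection{Boundary properties determined by the Steklov spectrum}

The Steklov spectrum is the spectrum of the Dirichlet-to-Neumann map, a pseudodifferential operator
with the same principal symbol as $\sqrt{\Delta_{\partial M}}$. By Weyl's law it determines
the dimension and the volume of $\partial M$. Polterovich and Sher \cite{PS} showed that for $n \ge 3$ it
also determines the total mean curvature. For $n=2$ it determines the number and lengths of the boundary
components \cite{GPPS}, and hence the boundary up to isometry.

We remark that the Neumann spectrum by itself is weaker in this respect. B\'erard and Webb \cite{BW}
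found Neumann isospectral surfaces with different numbers of boundary components. As pointed out in
\cite{GHW}, these surfaces cannot be Steklov isospectral.

\subsection{The Laplace spectrum of the boundary}

Let $(\Sigma,g)$ be a closed Riemannian manifold of dimension $d$, and let $V$ be a smooth real function on it.
As $t \to 0^+$, one has $\tr e^{-t(\Delta+V)} \sim (4\pi t)^{-d/2} \sum_k a_k(g,V) t^k$. Write
$a_k(g) = a_k(g,0)$. We will use the standard formulas (see \cite{gilkey})
\begin{equation} \label{eq:a2}
\begin{aligned}
a_2(g) &= \frac 1{360} \int_\Sigma \left( 5 \scal^2 - 2 |{\Ric}|^2 + 2 |\mathrm{Riem}|^2 \right), \\
a_2(g,V) &= a_2(g) + \int_\Sigma \left( \frac 12 V^2 - \frac 16 V \scal \right).
\end{aligned}
\end{equation}

We also need two well-known convergence statements, the second of which is due to Colin de Verdi\`ere
\cite{CdV}. They are used only in Section \ref{sec:general}, for $n=4$. For a measurable metric $g$
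lying between two positive multiples of a smooth one on a compact manifold, let $\lambda_k(g)$ be the
$k$-th min-max value of the Rayleigh quotient on $H^1$. If there is a boundary, this is the $k$-th Neumann
eigenvalue.

\begin{lem} \label{lem:limits}
(i) Suppose measurable metrics $g_m$ on a compact manifold lie between two fixed positive multiples of a
smooth metric, and $g_m \to g$ almost everywhere. Then $\lambda_k(g_m) \to \lambda_k(g)$.

(ii) Let $(\Sigma,g)$ be closed and connected of dimension $d \ge 3$, and let $\Omega \subset \Sigma$ be a
compact domain with smooth boundary. Let $\rho_\delta$ equal $1$ on $\Omega$ and $\delta$ elsewhere.
Then $\lambda_k(\rho_\delta^2 g) \to \lambda_k(g|_\Omega)$ as $\delta \to 0^+$.
\end{lem}

\begin{proof}
(i) Using the first $k+1$ eigenfunctions of $g$ as test functions, dominated convergence gives
$\limsup \lambda_k(g_m) \le \lambda_k(g)$. In particular the first $k+1$ orthonormal eigenfunctions of $g_m$
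are bounded in $H^1$. Pass to a subsequence realizing $\liminf \lambda_k(g_m)$ along which they
converge weakly in $H^1$ and strongly in $L^2$. The limits are orthonormal for $g$. In terms of a fixed $L^2$
norm, $\E_{g_m}(u,u) = \| S_m du \|^2$ and $\E_g(u,u) = \| S du \|^2$, where the bundle maps $S_m$ are
uniformly bounded and tend to $S$ almost everywhere. If $u_m \to u$ weakly in $H^1$, then
$S_m du_m \to S du$ weakly in $L^2$, so $\E_g(u,u) \le \liminf \E_{g_m}(u_m,u_m)$. Applying this on the span of
the limits gives $\lambda_k(g) \le \liminf \lambda_k(g_m)$.

(ii) The Rayleigh quotient of $\rho_\delta^2 g$ is
\[ \frac{\int_\Omega |du|^2 + \delta^{d-2} \int_{\Sigma - \Omega} |du|^2}
{\int_\Omega |u|^2 + \delta^{d} \int_{\Sigma - \Omega} |u|^2}. \]
Extending the Neumann eigenfunctions of $\Omega$ to $\Sigma$ shows
$\limsup \lambda_k(\rho_\delta^2 g) \le \lambda_k(g|_\Omega)$. Now let $u$ be in the span of the first $k+1$
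eigenfunctions of $\rho_\delta^2 g$, scaled so that the denominator is $1$. Then
$\int_\Sigma |du|^2 = O(\delta^{2-d})$. The Poincar\'e inequality
$\int_\Sigma |u|^2 \le C ( \int_\Sigma |du|^2 + \int_\Omega |u|^2 )$ gives
$\delta^d \int_\Sigma |u|^2 = O(\delta^2)$, so $\int_\Omega |u|^2 = 1 - O(\delta^2)$. Thus restriction to
$\Omega$ is injective on this span, and $\lambda_k(g|_\Omega) \le (1+O(\delta^2)) \lambda_k(\rho_\delta^2 g)$.
\end{proof}

\section{Constructions} \label{sec:constructions}

\subsection{Earlier constructions}

Cylinders of equal length over isospectral closed manifolds are Steklov isospectral (see \cite{GP}).
Gordon, Herbrich and Webb \cite{GHW} showed that Sunada's method \cite{sunada} and the torus action method of
Gordon \cite{gordon} and Schueth \cite{schueth} both give fully isospectral manifolds. In particular, they
obtained fully isospectral metrics on $B^n$ for $n \ge 6$. More recently, Hu, Shi and Tang \cite{HST} found
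noncongruent Steklov isospectral plane domains. In each of these cases the boundaries are isospectral.

From the torus action method we borrow the idea of decomposing functions into Fourier modes and
treating different modes differently. In that method the metrics are invariant under the
torus, and the modes are matched up using diffeomorphisms, which restrict to the boundary. Our
metrics will not be invariant, and we only multiply each mode by a constant.

\subsection{A new construction}

Let $T = (\R/2\pi\Z)^2$, with coordinates $(\theta,\phi)$. Let $(M,g_0)$ be a compact Riemannian manifold, with
or without boundary, on which $T$ acts by isometries. Suppose $M$ has an invariant open subset $T \times W$,
with $T$ acting by translation in the first factor, on which
\begin{equation} \label{eq:g0}
g_0 = d\theta^2 + (d\phi - c \, d\theta + A)^2 + h.
\end{equation}
Here $c \in \R$, while $A$ is a real $1$-form and $h$ is a metric on $W$. The part of $\partial M$ in this open set
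is $T \times \partial W$. We lift a vector field $X$ on $W$ to the $T$-invariant vector field
$\hat X = X - A(X) \partial_\phi$. Note that $\hat X \theta = 0$ and $\dv \hat X = \dv_h X$.
If $(e_a)$ is a local orthonormal frame of $W$, then $\partial_\theta + c \partial_\phi$, $\partial_\phi$ and the
$\hat e_a$ form an orthonormal frame for $g_0$. Define complex vector fields $Z^\pm$ and real vector fields
$E_1^\pm$, $E_2^\pm$ by
\[ Z^\pm = \partial_\theta + (c \pm i) \partial_\phi, \qquad E_1^\pm + i E_2^\pm = e^{i\theta} Z^\pm. \]

\begin{con} \label{con}
Let $X_1$, $X_2$ be smooth real vector fields on $W$, compactly supported and tangent to $\partial W$.
Let $g^\pm$ equal $g_0$ outside $T \times W$, and on $T \times W$ let it be the metric with orthonormal frame
\begin{equation} \label{eq:frame}
E_1^\pm + \hat X_1, \quad E_2^\pm + \hat X_2, \quad \hat e_1, \ \ldots, \ \hat e_{n-2}.
\end{equation}
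Then $g^+$ and $g^-$ are smooth metrics, and they induce the same measures as $g_0$ on $M$ and on
$\partial M$. Their restrictions to $\partial M$ are the metrics obtained by applying this construction to
$\partial M$, using the restrictions of $g_0$, $h$, $A$, $X_1$ and $X_2$.
\end{con}

\begin{proof}
The pair $(E_1^\pm, E_2^\pm)$ is a rotation of $(\partial_\theta + c\partial_\phi, \pm \partial_\phi)$, so together
with the $\hat e_a$ it is an orthonormal frame for $g_0$. Hence $g^\pm = g_0$ wherever $X_1 = X_2 = 0$.
Since $\hat X_1$ and $\hat X_2$ lie in the span of the $\hat e_a$, the frame \eqref{eq:frame} differs from this
one by a unipotent matrix. So $g^\pm$ is a smooth metric with the same measure as $g_0$.
Along $\partial W$, choose $e_{n-2}$ to be normal. Then all other members of \eqref{eq:frame} are tangent to
$\partial M$, and form an orthonormal frame for the induced metric. This gives the last statement, and therefore
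the statement about boundary measures.
\end{proof}

Write $\E^\pm$ for the energy form of $g^\pm$. All integrals and divergences on $M$ are taken with respect to
the common measure. Put
\begin{equation} \label{eq:YV}
Y = e^{i\theta} (\hat X_1 - i \hat X_2), \qquad
V = \frac 12 \Im \dv Y = \frac 12 \left( \sin\theta \, \dv_h X_1 - \cos\theta \, \dv_h X_2 \right),
\end{equation}
both extended by zero to $M$.

\begin{thm} \label{thm:multiplier}
There is a linear bijection $U$ of $H^1(M)$, preserving the inner products of $L^2(M)$ and $L^2(\partial M)$,
such that
\[ \E^-(Uu,Uv) + \int_M V \, Uu \, \overline{Uv} = \E^+(u,v) + \int_M V u \bar v. \]
\end{thm}

\begin{proof}
Since $\sum_j E_j^\pm \otimes \hat X_j = \Re (Z^\pm \otimes Y)$, the dual metrics are
\begin{equation} \label{eq:dual}
(g^\pm)^{-1} = g_0^{-1} + \sum_{j=1}^2 \hat X_j \otimes \hat X_j + \Re \left( Z^\pm \otimes Y + Y \otimes Z^\pm \right).
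\end{equation}
Consequently
\begin{equation} \label{eq:split}
\E^\pm(u,v) = \E^0(u,v) + b^\pm(u,v) + \overline{b^\pm(v,u)},
\end{equation}
where $\E^0$ comes from the first two terms of \eqref{eq:dual}, and
\[ b^\pm(u,v) = \frac 12 \int_M \left( Z^\pm u \cdot Y \bar v + Yu \cdot Z^\pm \bar v \right). \]
The form $\E^0$ is $T$-invariant and does not depend on the sign. As
$V = -\frac i4 \dv Y + \frac i4 \overline{\dv Y}$, adding $\int V u \bar v$ to \eqref{eq:split} amounts to replacing
$b^\pm$ with
\[ B^\pm(u,v) = b^\pm(u,v) - \frac i4 \int_M (\dv Y) u \bar v. \]

For $(p,q) \in \Z^2$, let $H_{p,q}$ be the space of $u \in H^1(M)$ with $\partial_\theta u = ipu$ and
$\partial_\phi u = iqu$, where $\partial_\theta$, $\partial_\phi$ denote the generators of the action on all of $M$.
With the norm coming from $g_0$, the space $H^1(M)$ is the orthogonal Hilbert sum of the $H_{p,q}$, and smooth functions
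are dense in each summand. The summands are also orthogonal for $\E^0$ and for the two $L^2$ inner
products, since these are $T$-invariant. Thus, for any constants $\omega(p,q)$ of modulus $1$, the operator $U$ which
multiplies $H_{p,q}$ by $\omega(p,q)$ is a bijection preserving these three forms. It remains to choose the
constants so that $B^-(Uu,Uv) = B^+(u,v)$, and by continuity it suffices to check this for smooth
$u \in H_{p,q}$ and $v \in H_{p',q'}$.

The integrands defining $b^\pm(u,v)$ and $B^\pm(u,v)$ transform under $T$ by the character $(p+1-p', q-q')$, so the
integrals vanish unless $(p',q') = (p+1,q)$. In that case, put $z^\pm = p + (c \pm i) q$. Then
$Z^\pm u = i z^\pm u$ and $Z^\pm \bar v = -i(z^\pm+1) \bar v$, so
\begin{equation} \label{eq:hop}
b^\pm(u,v) = \frac i2 \int_M \left( z^\pm \, u \, Y\bar v - (z^\pm+1) (Yu) \, \bar v \right).
\end{equation}
Because $Y$ is tangent to $\partial M$, the divergence theorem gives
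$\int u \, Y \bar v = - \int (Yu + u \dv Y) \bar v$. Substituting this, we find
\begin{equation} \label{eq:factor}
B^\pm(u,v) = -i \left( z^\pm + \frac 12 \right) \int_M \left( Yu + \frac 12 u \dv Y \right) \bar v.
\end{equation}
The integral here does not depend on the sign. The numbers $z^+ + \frac 12$ and $z^- + \frac 12$ are complex
conjugates. They are nonzero, being nonreal if $q \ne 0$ and equal to $p + \frac 12$ if $q=0$. So we may define
constants of modulus $1$ by
\[ \omega(0,q) = 1, \qquad \omega(p+1,q) = \frac{z^- + \frac 12}{z^+ + \frac 12} \, \omega(p,q) \quad (p \in \Z). \]
Then $B^-(Uu,Uv) = \omega(p,q) \overline{\omega(p+1,q)} \, B^-(u,v) = B^+(u,v)$, by \eqref{eq:factor}.
\end{proof}

\begin{cor} \label{cor:iso}
If $X_1$ and $X_2$ are divergence free on $W$, then $g^+$ and $g^-$ are fully isospectral.
\end{cor}

\begin{proof}
Here $V=0$, so Lemma \ref{lem:criterion} applies.
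\end{proof}

Theorem \ref{thm:multiplier} also applies to the closed manifold $\partial M$. There it says that the two
boundary Laplacians become isospectral after adding the potential \eqref{eq:YV}, now formed with the divergences on
$\partial W$. These need not vanish under the hypothesis of the corollary.

\begin{rem}
The last step of the proof is the familiar fact that one can change the phases of the off-diagonal entries of a
Jacobi matrix by a diagonal unitary conjugation. The constants $\omega(p,q)$ are classical as well. The vector fields
$\partial_\theta + c\partial_\phi$, $E_1^\pm$, $E_2^\pm$ span a copy of $\mathfrak{sl}_2(\R)$, and our recursion
is the one for the intertwining operator between unitary principal series with opposite parameters
(cf.\ \cite{bargmann}).
\end{rem}

\section{Calculations on the boundary} \label{sec:calc}

\subsection{An eigenvalue gap}

We first apply Construction \ref{con} to a closed $3$-manifold, which will be the boundary in our
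$4$-dimensional example.

\begin{prop} \label{prop:gap}
Let $g_\eps^\pm$ be the metrics on $T \times W$ given by
\[ W = \R/2\pi\Z, \quad h = ds^2, \quad A = 0, \quad c = \tfrac 14, \quad
X_1 = \eps \sin s \, \partial_s, \quad X_2 = \eps \sin 3s \, \partial_s, \]
and let $\Omega = T \times [0,\pi]$. As $\eps \to 0$,
\begin{align}
\lambda_{16}(g_\eps^\pm) - \lambda_{13}(g_\eps^\pm) &= \left( \frac 14 \pm \frac 4{63} \right) \eps^2 + O(\eps^3),
\label{eq:gap} \\
\lambda_{10}(g_\eps^+|_\Omega) - \lambda_{10}(g_\eps^-|_\Omega) &= \frac 4{63} \eps^2 + O(\eps^3).
\label{eq:neumann}
\end{align}
\end{prop}

\begin{proof}
Scale the measure to have total mass $1$, and write $\langle \cdot \rangle$ for the mean over $s$. For $\eps = 0$, an
orthonormal basis of eigenfunctions is given by $e^{i(p\theta + q\phi)} w_k(s)$, where $w_0 = 1$ and, for $k \ge 1$,
$w_k$ is $\sqrt 2 \cos ks$ or $\sqrt 2 \sin ks$. The eigenvalues are
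\[ (p + q/4)^2 + q^2 + k^2. \]
The value $\frac{33}{16}$ occurs exactly for $(p,q,k) = (0,\pm 1,1)$, so it has multiplicity $4$. The smaller
values come from $q=0$, $|p| \le 1$, $k \le 1$, and from $k=0$, $(p,q) = \pm(0,1), \pm(-1,1)$. These account for $13$
eigenfunctions, of which $10$ are even in $s$.

For every $\eps$, translations in $\phi$ and the reflection $s \mapsto -s$ are isometries of $g_\eps^\pm$. So we may
fix $q$ and the parity in $s$, and the even functions give the Neumann spectrum of $\Omega$. Complex conjugation
identifies the spectra for $q = 1$ and $q=-1$. For $q=1$ and either parity, $\frac{33}{16}$ is a simple eigenvalue at
$\eps=0$, with eigenfunction $u = e^{i\phi} w_1$.

By \eqref{eq:dual} the energy form is $Q_0 + \eps Q_1 + \eps^2 Q_2$ for some bounded forms $Q_j$ on $H^1$, and the
$L^2$ inner product does not depend on $\eps$. Also $Q_1(u,u) = 0$, since $Q_1$ only pairs modes whose values of $p$
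differ by $1$. Analytic perturbation theory for forms \cite[Ch.~VII]{kato} shows that the perturbed eigenvalue is
$\frac{33}{16} + \kappa \eps^2 + O(\eps^3)$, with
\[ \kappa = Q_2(u,u) - \sum_v \frac{|Q_1(u,v)|^2}{\lambda_v - \frac{33}{16}}. \]
Here $v$ runs over the functions $e^{i(\theta + \phi)} w_k$ and $e^{i(-\theta+\phi)} w_k$ of the given parity, and
$\lambda_v$ is the unperturbed eigenvalue of $v$. The denominators are $k^2 + \frac 12$ and $k^2 - \frac 12$ respectively.

Put $f = \sin s - i \sin 3s$, so that $Y = \eps e^{i\theta} f \partial_s$, and let
\[ I_k = \langle f (w_1 w_k' - w_1' w_k) \rangle, \qquad J_k = \langle f w_1' w_k \rangle. \]
Let $\tau = \frac 14 \pm i$, according to the metric. By \eqref{eq:split} and \eqref{eq:hop}, we have
$Q_1(u,v) = \frac i2 (\tau I_k - J_k)$ for $v = e^{i(\theta+\phi)} w_k$, and
$Q_1(v,u) = -\frac i2 (\tau I_k + J_k)$ for $v = e^{i(-\theta+\phi)} w_k$. Hence
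\begin{equation} \label{eq:kappa}
\kappa = \langle |f|^2 (w_1')^2 \rangle - \sum_k R_k, \qquad
R_k = \frac{|\tau I_k - J_k|^2}{4k^2 + 2} + \frac{|\tau I_k + J_k|^2}{4k^2 - 2}.
\end{equation}
The product-to-sum formulas give the values in Table \ref{tab:IJ}, and show $I_k = J_k = 0$ for all other $k$.

\begin{table}[!ht]
\small
\caption{The nonzero values of $(I_k, J_k)$}
\label{tab:IJ}
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c}
parity & $k=0$ & $k=2$ & $k=4$ \\
\hline
even & $(\frac 1{\sqrt 2}, -\frac 1{\sqrt 2})$ & $(\frac{-3+i}2, \frac{1+i}2)$ & $(\frac{5i}2, -\frac i2)$ \\
odd & --- & $(\frac{-3-i}2, \frac{1-i}2)$ & $(\frac{5i}2, -\frac i2)$
\end{tabular}
\end{table}

Since $|f|^2 = 1 - \frac 12 \cos 2s - \frac 12 \cos 6s$, the first term of $\kappa$ is $\frac 54$ in the even case and
$\frac 34$ in the odd case. The term $R_0$ occurs only in the even case, and equals
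$\frac 14 (|\tau+1|^2 - |\tau-1|^2) = \frac 14$. The term $R_4$ depends on neither the parity nor the sign.
In the even case,
\[ R_2 = \frac{\frac{109}{32} \pm 2}{18} + \frac{\frac{93}{32} \mp 2}{14} = \text{const} \mp \frac 2{63}. \]
In the odd case $I_2$ and $J_2$ are conjugated, which has the same effect on $R_2$ as conjugating $\tau$. Therefore,
for a constant $C$ independent of the sign,
\[ \kappa^\pm_{\mathrm{even}} = C + 1 \pm \frac 2{63}, \qquad \kappa^\pm_{\mathrm{odd}} = C + \frac 34 \mp \frac 2{63}. \]
For small $\eps \ne 0$, the odd eigenvalue is thus $\lambda_{13} = \lambda_{14}$ and the even one is
$\lambda_{15} = \lambda_{16}$. The even one is also the Neumann eigenvalue $\lambda_{10} = \lambda_{11}$ of $\Omega$.
Both formulas follow.
\end{proof}

Let $D^2$ be the Euclidean unit disc, with coordinate $\zeta = x+iy = re^{is}$. For a smooth real function $F$ on $D^2$, put
\begin{equation} \label{eq:ham}
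X_F = \psi_x \partial_y - \psi_y \partial_x = \frac 1r (\psi_r \partial_s - \psi_s \partial_r),
\qquad \psi = \frac 12 (r^2-1) F.
\end{equation}
This vector field is divergence free, and along the boundary circle it equals $F \partial_s$.

\begin{thm} \label{thm:analytic}
For each $n \ge 4$, there are fully isospectral real analytic metrics on $T^{n-2} \times D^2$, arbitrarily
$C^\infty$-close to a flat metric, whose boundaries are not isospectral.
\end{thm}

\begin{proof}
For $n=4$, apply Construction \ref{con} to $T \times D^2$ with $A=0$, $c = \frac 14$,
$X_1 = \eps X_{\Im \zeta}$ and $X_2 = \eps X_{\Im \zeta^3}$. These vector fields are polynomial, so the metrics are real
analytic. They are fully isospectral by Corollary \ref{cor:iso}, and tend to the flat metric $g_0$ as $\eps \to 0$.
The boundary metrics are those of Proposition \ref{prop:gap}, so by \eqref{eq:gap} they are not isospectral for small
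$\eps \ne 0$.

For $n > 4$, use the same vector fields on $W = D^2 \times T^{n-4}$. This multiplies the heat traces of both
boundaries by the heat trace of the flat torus $T^{n-4}$, so they remain different.
\end{proof}

\begin{rem}
When $M = T \times W$ and $A = 0$, the map $(\theta,\phi) \mapsto (\theta, 2c\theta - \phi)$ is an isometry between the
lifts of $g^+$ and $g^-$ to $\R^2 \times W$. It descends to $M$ only if $2c \in \Z$, which explains our choice of $c$.
In particular, the manifolds just constructed are locally isometric, and their boundaries have the same
heat invariants.
\end{rem}

\subsection{A heat invariant}

The local isometry in the last remark changes the sign of $A$. If $dA \ne 0$ on $\partial W$, which requires $n \ge 5$, then a
heat invariant can tell the boundaries apart. Below $\flat$ lowers an index, and the inner product of $2$-forms is
$\langle \beta, \gamma \rangle = \sum_{a<b} \beta_{ab} \gamma_{ab}$ in an orthonormal frame.

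\begin{prop} \label{prop:heat}
Apply Construction \ref{con} to a closed manifold, with $X_1 = \eps X$ and $X_2 = 0$. As $\eps \to 0$,
\[ a_2(g^+) - a_2(g^-) = -\frac{\pi^2 \eps^2}3 \int_W (\dv_h X) \, \langle dX^\flat, dA \rangle \, d\mathrm{vol}_h + O(\eps^3). \]
\end{prop}

\begin{proof}
Theorem \ref{thm:multiplier} gives $a_2(g^+,V) = a_2(g^-,V)$. The two metrics have the same measure, so by
\eqref{eq:a2},
\begin{equation} \label{eq:a2diff}
a_2(g^+) - a_2(g^-) = \frac 16 \int V (\scal^+ - \scal^-), \qquad V = \frac \eps 2 \sin\theta \, \dv_h X.
\end{equation}
Thus we only need the scalar curvatures to first order. In the rest of the proof, all geometric operations refer to $g_0$.

Let $K = \partial_\phi$ and $P = \sin\theta \, \hat X$. Then $K$ is a Killing field, $[K,P] = 0$, and $K \perp P$. Since
$Z^+ - Z^- = 2iK$ and $\Im Y = \eps P$, inverting \eqref{eq:dual} gives
\[ g^+ - g^- = 2\eps S + O(\eps^2), \qquad S = K^\flat \otimes P^\flat + P^\flat \otimes K^\flat. \]
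The derivative of the scalar curvature in a trace free direction $S$ is $\nabla^a \nabla^b S_{ab} - \Ric^{ab} S_{ab}$
\cite[Thm 1.174]{besse}. Using $\dv K = 0$ and $\nabla_K P = \nabla_P K$, the divergence of $S$ is the vector field
$2 \nabla_P K + (\dv P) K$. The second summand is divergence free, since $\dv P$ does not depend on $\phi$. For the first, the
Ricci identity gives
\[ \dv (\nabla_P K) = \nabla_a P^b \, \nabla_b K^a + \Ric(P,K). \]
As $\Ric^{ab} S_{ab} = 2\Ric(P,K)$, the Ricci terms cancel. Since $\nabla_b K_a = \frac 12 (dK^\flat)_{ba}$, we are left with
\[ \scal^+ - \scal^- = 4\eps \, \nabla_a P^b \, \nabla_b K^a + O(\eps^2) = -2\eps \langle dP^\flat, dK^\flat \rangle + O(\eps^2). \]
By \eqref{eq:g0}, $dK^\flat = dA$ and $dP^\flat = \cos\theta \, d\theta \wedge X^\flat + \sin\theta \, dX^\flat$, and
$d\theta \wedge X^\flat$ is orthogonal to $dA$. So
$\scal^+ - \scal^- = -2\eps \sin\theta \, \langle dX^\flat, dA \rangle + O(\eps^2)$. Now substitute in \eqref{eq:a2diff} and use
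$\int_T \sin^2\theta \, d\theta \, d\phi = 2\pi^2$.
\end{proof}

\begin{cor} \label{cor:analytic}
For $n \ge 5$, the metrics in Theorem \ref{thm:analytic} can be chosen so that the boundaries have different heat
invariants $a_2$.
\end{cor}

\begin{proof}
Take $W = D^2 \times T^{n-4}$ and $c=0$, and let $t$ be the first angle on $T^{n-4} = (\R/2\pi\Z)^{n-4}$. Let $X_1 = \eps X$ and $X_2 = 0$,
where $X$ is given by \eqref{eq:ham} with $F = x + \cos t$, treating $t$ as a parameter. Let
$A = -\eta \, x \sin t \, dt$ for a fixed small $\eta \ne 0$. Corollary \ref{cor:iso} applies. On $\partial W$ we have
\[ X = (\cos s + \cos t) \partial_s, \quad \dv X = -\sin s, \quad dX^\flat = \sin t \, ds \wedge dt,
\quad dA = \eta \sin s \sin t \, ds \wedge dt. \]
So when Proposition \ref{prop:heat} is applied to the boundary, the integrand is $-\eta \sin^2 s \sin^2 t$, and the
invariants differ for small $\eps \ne 0$.
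\end{proof}

\section{Manifolds with torus actions} \label{sec:general}

Construction \ref{con} only changes the metric on $T \times W$, so it can be carried out near any free orbit in the
boundary. This leads to our main result.

\begin{thm} \label{thm:main}
Let $M$ be a compact connected manifold of dimension $n \ge 4$ with nonempty boundary and a smooth effective action of a
$2$-torus. Then $M$ carries two fully isospectral smooth metrics whose boundaries are not Laplace isospectral.
If $n \ge 5$, the boundaries can be taken to have different heat invariants $a_2$.
\end{thm}

\begin{proof}
Choose an invariant metric on $M$ and a component $\Sigma$ of $\partial M$. The normal exponential map gives an
equivariant collar of $\Sigma$. An element of $T$ acting trivially on $\Sigma$ is then an isometry of $M$ fixing an open set
pointwise, so it is the identity. Thus $T$ acts effectively on $\Sigma$. As $T$ is abelian, the principal orbits in $\Sigma$
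are free, and the slice theorem (see \cite{bredon} for both facts) gives an invariant open subset
\[ T \times [0,\infty) \times \R^{n-3} \subset M. \]
Let $r$ be the coordinate on $[0,\infty)$, and let $s$ be the first coordinate on $\R^{n-3}$. If $n \ge 5$, let $t$ be the second.
Take $W = [0,2) \times (-4,4)^{n-3}$, with $h$ Euclidean. Given $c$ and a $1$-form $A$ on $[0,\infty) \times \R^{n-3}$, an invariant
partition of unity provides an invariant metric $g_0$ on $M$ which has the form \eqref{eq:g0} on $T \times W$.

Fix a smooth function $\beta(r)$, equal to $1$ near $0$ and supported in $[0,1]$. For real $F \in C_c^\infty(\partial W)$, put
$\psi = r \beta(r) F$. Then
\begin{equation} \label{eq:extend}
\psi_r \partial_s - \psi_s \partial_r
\end{equation}
is a compactly supported divergence free vector field on $W$ which equals $F \partial_s$ along $\partial W$.

First suppose $n \ge 5$. Take $c=0$ and $A = s \, dt$. Let $X_1 = \eps X$ and $X_2 = 0$, with $X$ given by \eqref{eq:extend}.
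The resulting metrics are fully isospectral by Corollary \ref{cor:iso}. On $\partial W$ we have
$(\dv X) \langle dX^\flat, dA \rangle = -F_s F_t$. This has nonzero integral if, for instance, $F = \chi \cos m(s+t)$,
where $\chi \ne 0$ is a fixed bump function and $m$ is large. By Proposition \ref{prop:heat}, the boundaries have different
invariants $a_2$ for small $\eps \ne 0$.

Now suppose $n=4$. Take $c = \frac 14$ and $A = 0$, and regard $\Omega = T \times [0,\pi]$ as a domain in $\Sigma$. By
\eqref{eq:neumann}, we can fix $\eps$ so that the two metrics of Proposition \ref{prop:gap} have different Neumann
eigenvalues $\lambda_{10}$ on $\Omega$. By Lemma \ref{lem:limits}(i), this remains true when the functions $\eps \sin s$ and
$\eps \sin 3s$ are multiplied by a suitable cutoff $\chi \in C_c^\infty(0,\pi)$, taken from a sequence increasing to $1$.
Extend the two cut off vector fields to $W$ by \eqref{eq:extend}, and let $g^\pm$ be the resulting metrics on $M$. They equal
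$g_0$ outside the compact set $L = T \times [0,1] \times [0,\pi]$, and $L \cap \partial M = \Omega$.

By Lemma \ref{lem:limits}(ii), we can fix $0 < \delta < 1$ so that the metrics $\rho_\delta^2 g^\pm|_\Sigma$ have different
eigenvalues $\lambda_{10}$. Choose smooth invariant functions $M \to [\delta,1]$, each equal to $1$ near $L$, which converge
pointwise to $\delta$ outside $L$. By Lemma \ref{lem:limits}(i), one of them, say $\rho$, satisfies
\[ \lambda_{10}(\rho^2 g^+|_\Sigma) \ne \lambda_{10}(\rho^2 g^-|_\Sigma). \]
The metrics $\rho^2 g^\pm$ agree on the other components of $\partial M$, so their boundaries are not isospectral.
On the other hand, they are exactly the metrics produced by Construction \ref{con} from the invariant metric $\rho^2 g_0$
and the same vector fields, after shrinking $W$ so that $\rho = 1$ on $T \times W$. Hence they are fully isospectral by
Corollary \ref{cor:iso}.
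\end{proof}

\begin{cor}
For each $n \ge 4$, there are two fully isospectral metrics on the ball $B^n$ which induce non-isospectral metrics on the
sphere $S^{n-1}$.
\end{cor}

\begin{proof}
Let $T$ act on $\R^n = \R^2 \times \R^2 \times \R^{n-4}$ by rotating the first two factors.
\end{proof}

We end with two comments on the limits of the method.

First, $a_2$ is the earliest heat invariant of the boundary that our construction can change. The boundary volumes agree,
and since $a_1(g,V) = a_1(g) - \int V$, Theorem \ref{thm:multiplier} shows that the invariants $a_1$ agree as well.

Second, the construction gives nothing for $n=3$. Then $W$ is one-dimensional, and a divergence free vector field tangent
to the boundary vanishes on each component of $W$ which meets the boundary. We do not know whether fully isospectral
$3$-manifolds, or fully isospectral smooth domains in $\R^n$ with $n \ge 3$, must have isospectral boundaries.

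\end{document}
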